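\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{The Margulis limit of an arbitrary metric on a closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume of balls in the universal covering of a closed
Riemannian manifold. In negative curvature it is asymptotic to
$ce^{hR}$, and it is comparable to $e^{hR}$ for every metric if the
fundamental group is nonelementary hyperbolic. We prove that the
asymptotic formula does not extend to arbitrary metrics. On every
closed manifold of dimension at least three, every word metric on the
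fundamental group is within an arbitrarily small additive error of the
orbit metric of a Riemannian metric, and the volume of balls can be made
to follow the jumps of the growth function of the group. In dimension at
least four the Riemannian metric can be taken real analytic.
\end{abstract}

\maketitle

\section*{Introduction}
Let $M$ be a closed Riemannian manifold, $\tilde M$ its universal
covering and $h$ the exponential growth rate of the volume of balls
in~$\tilde M$. If $M$ has negative curvature, then by a theorem of
Margulis~\cite{m} the limit
$$
c(x)=\lim_{R\to\infty}e^{-hR}\vol B(x,R)
$$
exists and is positive for every $x\in\tilde M$. If we only assume that
$\pi_1(M)$ is a nonelementary hyperbolic group, and put no condition on
the metric, then a result of Coornaert~\cite{co} implies that
$e^{-hR}\vol B(x,R)$ stays between two positive constants for $R\ge1$.
Does it converge? As far as we know this has been open, even for metrics
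on closed hyperbolic $3$-manifolds.

Margulis' theorem has been extended in several directions.
Roblin~\cite{r} obtained the asymptotics of the number of orbit points
for groups acting on CAT$(-1)$ spaces, and Link~\cite{l} for rank one
groups acting on Hadamard spaces. Wu~\cite{w} proved the volume
asymptotics for rank one manifolds without focal points and for a class
of manifolds without conjugate points. Cantrell~\cite{ca} treated
strongly hyperbolic metrics on hyperbolic groups. In the results on
orbits one has to exclude the case when all translation lengths lie in a
discrete subgroup of $\R$, as they do for a word metric on a hyperbolic
group. For a strongly hyperbolic metric this can happen only if the
group is virtually free~\cite{ca}. In the same spirit, Furman~\cite{f}
showed that the orbit metric of a closed negatively curved manifold is
never within bounded distance of a multiple of a word metric.

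We show that without a curvature assumption the situation is the
opposite one. Let $M$ be any closed manifold of dimension $n\ge3$ and fix
any word metric on its fundamental group. For every $\eps>0$ we construct
a Riemannian metric on $M$, real analytic if $n\ge4$, and a point
$o\in\tilde M$ such that
$$
|\gamma|\le d(o,\gamma o)\le|\gamma|+\eps\quad\text{for all }\gamma .
$$
Moreover, the volume of $B(o,R)$ is almost constant while $R$ runs
between two consecutive integers. It follows that on every closed
manifold of dimension at least three whose fundamental group has
exponential growth there is a metric for which the volume of balls is not
asymptotic to any function $cR^be^{hR}$. In particular, the answer to the
above question is negative on every closed hyperbolic manifold of
dimension at least three. Our construction says nothing about surfaces,
nor about analytic metrics in dimension three.

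The idea of confining minimal geodesics to thin tubes goes back to
Hedlund~\cite{he} and was developed by Bangert~\cite{b},
Ammann~\cite{a}, and Babenko and Balacheff~\cite{bb}. Tubes around a
Cayley graph approximate the word metric up to a factor close to one.
This is not enough for us: Riemannian geodesics do not branch, and the
errors made at the vertices add up. We replace the graph by the
suspension of a Smale horseshoe~\cite{sm} with one branch for each
generator. The metric is built, as in the work of Gluck~\cite{gl} and
Sullivan~\cite{su} on geodesic flow lines, by making the flow orthogonal
to the kernel of a closed form. Every word is then represented by a flow
line of exactly the right length. The main point is to exclude shortcuts,
which we do by extending the word length to a function with gradient of
norm at most one. For analytic metrics the tubes cannot be cut off, so we
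put the horseshoe inside a closed $3$-manifold fibred over the circle and
keep the metric exact along this whole submanifold.

\bigskip
\section{Preliminary}

In what follows $M$ is a closed connected manifold of dimension $n\ge3$,
and $\tilde M\to M$ is a connected regular covering with nontrivial deck
group~$\Gamma$. The universal covering is the case of main interest. We
fix a finite symmetric generating set $S$ of $\Gamma$ not containing the
unit element~$e$. We write $|\gamma|$ for the word length and put
$$
\beta(k)=\#\{\gamma\in\Gamma\mid|\gamma|\le k\}.
$$
Then $\beta(k+m)\le\beta(k)\beta(m)$. A Riemannian metric and its lift to
a covering are denoted by the same letter, and $g\le g'$ means an
inequality of quadratic forms at every point.

Every closed smooth manifold has a compatible real analytic structure.
We use the following facts about closed analytic manifolds,
see~\cite{c,gr,hi}.
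\begin{itemize}
\item[(A1)] Analytic Riemannian metrics exist. Analytic maps are
$C^1$-dense among smooth maps, and analytic sections of an analytic
vector bundle are uniformly dense among smooth sections.
\item[(A2)] Let $Y\subset M$ be a closed analytic submanifold with ideal
sheaf~$\mathcal I$. Then $\mathcal I$ is generated by finitely many
global analytic functions. Every analytic tensor field defined near $Y$
agrees modulo $\mathcal I^2$ with a global analytic tensor field.
\end{itemize}
The two statements in (A2) are special cases of Cartan's Theorems A
and~B.

By an equivariant partition of unity on a $\Gamma$-covering of a closed
Riemannian manifold we mean a family $p_\gamma(x)=p_e(\gamma^{-1}x)$,
where $p_e\ge0$ is smooth and compactly supported and
$\sum_\gamma p_\gamma=1$. The Hessians of the functions $p_\gamma$ are
uniformly bounded, so Taylor's formula along geodesics gives Glaeser's
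inequality~\cite{g}
\begin{equation}\label{eGl}
|dp_\gamma|^2\le C_0\,p_\gamma
\end{equation}
with $C_0$ independent of $\gamma$. Consider the function
$u=\sum_\gamma|\gamma|\,p_\gamma$. We have
\begin{equation}\label{eBd}
u(\gamma x)-|\gamma|=\sum_{\eta\in\Gamma}(|\gamma\eta|-|\gamma|)\,p_\eta(x),
\qquad \big||\gamma\eta|-|\gamma|\big|\le|\eta|.
\end{equation}
Hence $du$ is bounded, and $u(\gamma x)-|\gamma|$ is bounded uniformly in
$\gamma\in\Gamma$ and in $x$ from a compact set.

\smallskip

We next introduce a surface which carries the generators. Fix a point of
$\tilde M$, and for every $s\in S$ choose a loop in $M$ whose lift joins
this point to its translate by~$s$. Since $n\ge3$, we can take the loops
embedded and disjoint apart from the base point. A regular neighbourhood
of their union is a ball with one $1$-handle for each $s\in S$. It is
therefore the product of a cube of dimension $n-3$ and a $3$-ball with one
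$1$-handle for each~$s$, a handle being twisted if its loop reverses
orientation. Let $F$ be the boundary of this $3$-dimensional handlebody.
Using a collar we get an open subset
\begin{equation}\label{eCollar}
F\times(-1,1)^{n-2}\subset M .
\end{equation}

The surface $F$ is the disjoint union of closed annuli $A_s$, $s\in S$,
one on each handle, and a connected open planar surface $F_0$ lying in
the boundary of the ball. All these pieces lift homeomorphically to the
preimage $\tilde F$ of $F$ in~$\tilde M$. We choose lifts $\hat F_0$ and
$\hat A_s$ such that $\hat A_s$ joins $\hat F_0$ to $s\hat F_0$. The lift
to $\hat F_0$ of a set $E\subset F_0$ is denoted by~$\hat E$. For
$y\in\tilde F$ put
$$
\ell(y)=\{\gamma\}\ \text{ if }y\in\gamma\hat F_0,\qquad
\ell(y)=\{\gamma,\gamma s\}\ \text{ if }y\in\gamma\hat A_s .
$$

Fix a Riemannian metric on $F$ and an equivariant partition of unity
$\{p_\gamma\}$ on $\tilde F$ such that $p_e=1$ on a neighbourhood of the
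closure of $\hat F_0$, and $p_e+p_s=1$ on $\hat A_s$ for every~$s$. Put
$\sigma(y)=\{\gamma\mid p_\gamma(y)>0\}$. There is $\delta>0$ such that
\begin{equation}\label{eLabel}
\sigma(y')\subset\ell(y)\quad\text{whenever}\quad d(y,y')<\delta .
\end{equation}

\bigskip
\section{A horseshoe over the generating set}

Choose a chart $(-2,3)^2\subset F_0$ and let $D=[0,1]^2$. Let
$\{I_s\}_{s\in S}$ and $\{J_s\}_{s\in S}$ be two families of pairwise
disjoint closed intervals in $(0,1)$, and put
$$
Q_s=I_s\times[0,1],\qquad V_s=[-1,2]\times J_s .
$$
We fix an interior point $x_0$ of $D$ which lies in none of the
rectangles $Q_s$ and $V_s$.

An isotopy from the identity to a diffeomorphism $f$ of $F$ determines a
lift $\tilde f$ to $\tilde F$ which commutes with~$\Gamma$. We want
$\tilde f$ to move every point by at most one generator, and to move some
point according to any prescribed word.

\begin{proposition}\label{Horse}
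There is a diffeomorphism $f$ of $F$, isotopic to the identity, with the
following properties.
\begin{itemize}
\item[(i)] For every $y\in\tilde F$ there are $\gamma\in\Gamma$ and
$s\in S$ such that
$$
\sigma(y)\cup\sigma(\tilde fy)\subset\{\gamma,\gamma s\}.
$$
\item[(ii)] For any $s_1,\dots,s_k\in S$ there is $y\in\hat D$ such that
$\tilde f^{i-1}y\in s_1\cdots s_{i-1}\hat Q_{s_i}$ for $1\le i\le k$, and
$\tilde f^ky\in s_1\cdots s_k\hat D$.
\end{itemize}
Both properties persist under $C^1$-small perturbations of $f$.
\end{proposition}

\begin{proof}
We obtain $f$ in two steps.

Join each $Q_s$ to the boundary circle along which $\hat A_s$ is attached
to $\hat F_0$ by an arc in $F_0$. The arcs can be chosen disjoint from
each other and from the other rectangles $Q_{s'}$, since removing a disc
together with an arc joining it to the boundary does not disconnect a
surface. Continue each arc across $A_s$ and slightly beyond it.
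Thickening, we get pairwise disjoint closed discs $\Delta_s$ containing
$Q_s$ in their interiors, such that the lift $\hat\Delta_s$ containing
$\hat Q_s$ satisfies
$$
\hat\Delta_s\subset\hat F_0\cup\hat A_s\cup s\hat F_0
$$
and has interior points in $s\hat F_0$. Take an isotopy supported in
$\bigcup_s\Delta_s$ from the identity to a diffeomorphism $\varphi_1$
such that $\tilde\varphi_1(\hat Q_s)\subset s\hat F_0$ for all~$s$.

The maps $\varphi_1|_{Q_s}$ are embeddings of rectangles into the
connected orientable surface $F_0$, and their images are disjoint. For
each $s$ take an affine map $Q_s\to V_s$ which preserves the two
coordinate directions and has the same orientation as $\varphi_1|_{Q_s}$.
By the disc theorem~\cite[Chapter~8]{hi} there is an isotopy with compact
support in $F_0$ from the identity to a diffeomorphism $\varphi_2$ such
that $\varphi_2\varphi_1$ coincides with these affine maps on the
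rectangles~$Q_s$. Put $f=\varphi_2\varphi_1$. The lift $\tilde\varphi_2$
preserves every set $\gamma\hat F_0$ and fixes the annuli pointwise. Hence
\begin{equation}\label{eModel}
\tilde f(\hat Q_s)=s\hat V_s
\qquad\text{and}\qquad\ell(\tilde fy)=\ell(\tilde\varphi_1y).
\end{equation}

Now let $f'$ be $C^1$-close to $f$, possibly equal to it. Then $f'$ is
joined to $f$ by a short isotopy, and $\tilde f'$ is uniformly close
to~$\tilde f$. We check (i) and (ii) for~$f'$.

If $y\in\gamma\hat\Delta_s$, then $\tilde\varphi_1y\in\gamma\hat\Delta_s$
as well, so $\ell(y)\cup\ell(\tilde fy)\subset\{\gamma,\gamma s\}$. If $y$
lies in none of these discs, then $\ell(\tilde fy)=\ell(y)$, and the same
inclusion holds for some $\gamma$ and~$s$. By~\eqref{eLabel} we have
$\sigma(y)\subset\ell(y)$ and $\sigma(\tilde f'y)\subset\ell(\tilde fy)$.
This gives~(i).

Call a path in $D$, or in a lift of $D$, crossing if it joins the two
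vertical sides. A crossing path in $\hat D$ has a subpath in $\hat Q_s$
joining the vertical sides of~$\hat Q_s$. By~\eqref{eModel} the image of
this subpath under $\tilde f'$ lies in the translate by $s$ of the lift of
$(-2,3)\times(0,1)$, and its first coordinate takes both a value less than
$0$ and a value greater than~$1$. Thus every crossing path in $\hat D$
has a subpath in $\hat Q_s$ which is mapped by $\tilde f'$ onto a crossing
path in~$s\hat D$. As $\tilde f'$ commutes with $\Gamma$, (ii) follows by
induction on~$k$.
\end{proof}

From now on $f$ has the following meaning. If $n=3$, it is the
diffeomorphism $\varphi_2\varphi_1$ constructed in the proof. If
$n\ge4$, we give $F$ an analytic structure and use (A1) to take for $f$ an
analytic diffeomorphism so close to $\varphi_2\varphi_1$ that (i) and (ii)
hold.

\bigskip
\section{A calibrated metric on the mapping torus}

Consider the mapping tori
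$$
Y=F\times[0,1]\big/\big((y,1)\sim(fy,0)\big),\qquad
\tilde Y=\tilde F\times[0,1]\big/\big((y,1)\sim(\tilde fy,0)\big).
$$
Then $\tilde Y\to Y$ is a $\Gamma$-covering. We identify $F$ and
$\tilde F$ with the fibres $t=0$. The form $dt$ and the vector field
$\partial_t$ are defined on all of~$Y$. If $f$ is analytic, then so are
$Y$, $dt$ and $\partial_t$, since $Y$ is the quotient of $F\times\R$ by an
analytic action of~$\Z$.

Let $u=\sum_\gamma|\gamma|\,p_\gamma$, and define a function on
$\tilde Y$ by
$$
U(y,t)=(1-t)\,u(y)+t\,u(\tilde fy).
$$
It is continuous, smooth on each side of the fibre $t=0$, and equal to
$|\gamma|$ on~$\gamma\hat D$.

\begin{proposition}\label{Torus}
For every $\theta>0$ there is a Riemannian metric $g_Y$ on $Y$, analytic
if $n\ge4$, such that
\begin{itemize}
\item[(i)] $\partial_t$ is a unit vector field;
\item[(ii)] any two points of $D$ are joined by a path in $D$ of length at
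most~$\theta$;
\item[(iii)] the function $U$ is $1$-Lipschitz on $\tilde Y$.
\end{itemize}
\end{proposition}

The derivative of $U$ along the flow is $u(\tilde fy)-u(y)$, and it is
equal to $\pm1$ on open sets. So for (iii) the derivative of $U$ along the
fibres has to vanish on these sets, and to be small enough near them.
This is the content of the next lemma.

\begin{lemma}\label{Key}
For every $y\in\tilde F$ we have $|u(\tilde fy)-u(y)|\le1$ and
$$
\max\big\{|du(y)|^2,\ |du(\tilde fy)|^2\big\}
\le C_0\big(1-|u(\tilde fy)-u(y)|^2\big).
$$
\end{lemma}

\begin{proof}
Take $\gamma$ and $s$ as in Proposition~\ref{Horse}(i), and put
$$
a=p_{\gamma s}(y),\qquad b=p_{\gamma s}(\tilde fy),\qquad
j=|\gamma s|-|\gamma|\in\{-1,0,1\}.
$$
Then $u(y)=|\gamma|+ja$ and $u(\tilde fy)=|\gamma|+jb$, so that
$$
|u(\tilde fy)-u(y)|\le|a-b|\le1.
$$
If $\eta\ne\gamma,\gamma s$, then $p_\eta(y)=0$, and hence
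$dp_\eta(y)=0$. Therefore
$$
du(y)=j\,dp_{\gamma s}(y)=-j\,dp_\gamma(y).
$$
Applying~\eqref{eGl} to $p_{\gamma s}$ and to $p_\gamma$ we get
$|du(y)|^2\le C_0\min\{a,1-a\}$. Since $0\le b\le1$, we have
$|a-b|\le\max\{a,1-a\}$. Thus
$$
\min\{a,1-a\}\le1-|a-b|\le1-|u(\tilde fy)-u(y)|^2 .
$$
This is the required estimate for $du(y)$. Exchanging $a$ and $b$ we get
the one for $du(\tilde fy)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Torus}]
Fix a metric $q$ on the vector bundle $\ker dt$, analytic if $n\ge4$.
Denote by $d_FU$ the restriction of $dU$ to $\ker dt$. By compactness
there is $C_1$ such that
$$
|d_FU(y,t)|_q\le C_1\big((1-t)\,|du(y)|+t\,|du(\tilde fy)|\big).
$$
By Lemma~\ref{Key} we then have, with $C_2=C_0C_1^2$,
\begin{equation}\label{eAll}
|d_FU|_q^2\le C_2\big(1-(\partial_tU)^2\big)\quad\text{on }\tilde Y .
\end{equation}

For $0<\tau<1/2$ consider the open neighbourhood
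$$
N_\tau=\{(y,t)\mid y\in F_0,\ 0\le t<\tau\}\cup
\{(y,t)\mid fy\in F_0,\ 1-\tau<t\le1\}
$$
of $D$ in~$Y$. Since $du=0$ on the preimage of $F_0$, over $N_\tau$ we get
the better estimate
\begin{equation}\label{eNear}
|d_FU|_q^2\le C_2\tau^2\big(1-(\partial_tU)^2\big).
\end{equation}

Choose a smooth function $\lambda$ on $Y$ such that
$$
\lambda>C_2\tau^2\ \text{ on }Y,\qquad
\lambda>C_2\ \text{ on }Y\setminus N_\tau,\qquad
\lambda<2C_2\tau^2\ \text{ on }D .
$$
These are strict inequalities on compact sets, so for $n\ge4$ we can take
$\lambda$ analytic. Define
$$
g_Y(a\partial_t+v,\,a\partial_t+v)=a^2+\lambda\,q(v,v)
\qquad\text{for }a\in\R,\ v\in\ker dt .
$$
Then (i) holds. By~\eqref{eAll} and~\eqref{eNear},
$$
|dU|^2_{g_Y}=(\partial_tU)^2+\lambda^{-1}|d_FU|_q^2\le1
$$
on each side of the fibre $t=0$. As $U$ is continuous, this gives~(iii).
Finally, the length of a path in $D$ is at most $\sqrt{2C_2}\,\tau$ times
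its length with respect to~$q$, so (ii) holds if $\tau$ is small enough.
\end{proof}

\bigskip
\section{Extension of the metric to the manifold}

We now transfer the metric $g_Y$ to~$M$. Define a compact set
$Z\subset Y$ as follows. If $n\ge4$, let $Z=Y$. If $n=3$, let
$$
Z=D\cup\Big\{(y,t)\ \Big|\ y\in\bigcup_sQ_s,\ fy\in D,\ 0\le t\le1\Big\}.
$$
In both cases $Z$ contains $D$ and the projections of the flow lines
$\{(\tilde f^{i-1}y,t)\mid 1\le i\le k,\ 0\le t\le1\}$ through the points
$y$ given by Proposition~\ref{Horse}(ii).

\begin{proposition}\label{Ext}
For every $\theta>0$ there exist an embedding of $Z$ into $M$, a lift
$o\in\tilde M$ of $x_0$ and a smooth metric $g_1$ on $M$ with the
following properties.
\begin{itemize}
\item[(i)] Near $x_0$ the set $Z$ is a submanifold of $M$ of positive
codimension. If $n\ge4$, then $Z$ is a closed analytic submanifold and
$g_1$ is analytic near~$Z$.
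\item[(ii)] If $g\ge g_1$ is a Riemannian metric which coincides with
$g_1$ at all points of~$Z$, then
$$
|\gamma|\le d_g(o,\gamma o)\le|\gamma|+2\theta
\quad\text{for all }\gamma\in\Gamma .
$$
\end{itemize}
\end{proposition}

We start with the embedding.

\begin{lemma}\label{Emb}
There are an open set $Y_0\subset Y$ containing $Z$ and a smooth embedding
$Y_0\to M$ which is covered by a $\Gamma$-equivariant embedding of the
preimage of $Y_0$ in $\tilde Y$ into~$\tilde M$. If $n\ge4$, then $Y_0=Y$
and the embedding can be taken analytic.
\end{lemma}

\begin{proof}
Parametrize the isotopy $\{f_t\}_{0\le t\le1}$ defining $\tilde f$ so that
$f_t$ is the identity for $t$ near~$0$ and $f_t=f$ for $t\ge1/2$. Then
$$
\Psi(y,t)=(f_t(y),t)
$$
is a diffeomorphism $Y\to F\times\R/\Z$, and it is covered by an
equivariant diffeomorphism $\tilde Y\to\tilde F\times\R/\Z$.

Assume that $n\ge4$. Embedding the circle into $(-1,1)^{n-2}$ and
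using~\eqref{eCollar} we get a smooth embedding of $Y$ with an equivariant
lift. By (A1) it is $C^1$-close to an analytic map. The latter is again
an embedding, and it is homotopic to the first one, so it also has an
equivariant lift.

Assume that $n=3$. The isotopy is supported in the union of the discs
$\Delta_s$ and a compact subset of~$F_0$. Hence there is an open disc
$B\subset F_0\setminus D$ which it fixes pointwise. Then $\Psi(Z)$ is
contained in
$$
W=\big((F\setminus B)\times[0,1/2]\big)\cup\big(D\times[1/2,1]\big).
$$
A small neighbourhood of $W$ in $F\times\R/\Z$ consists of a slab with a
hole and a $1$-handle joining the top of the slab to its bottom. Embed
the slab into $F\times(-1,1)\subset M$ by the identity map. Embed the
handle along an arc in $F_0\times(-1,1)$ which leaves the top of the slab
over~$D$, runs to the hole, descends through it, and returns to the bottom
of the slab under~$D$. The two attaching maps can be matched because
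both $F_0\times\R/\Z$ and $F_0\times(-1,1)$ are orientable. The embedding
of the slab lifts to the inclusion into $\tilde F\times(-1,1)$, and this
lift extends equivariantly by sending the handle over $\gamma\hat D$ into
$\gamma\hat F_0\times(-1,1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Ext}]
Identify $Y_0$ and its preimage with subsets of $M$ and~$\tilde M$ by
Lemma~\ref{Emb}, and let $o$ be the lift of $x_0$ to~$\hat D$. If $n=3$,
then $Z$ coincides with the surface $D$ near $x_0$, because $x_0$ lies in
none of the sets $Q_s$ and $f(Q_s)=V_s$. If $n\ge4$, then $Z=Y$ has
codimension $n-3>0$.

Let $g_Y$ be given by Proposition~\ref{Torus}, and fix a metric $g_0$
on~$M$, analytic if $n\ge4$. We define an open neighbourhood $N$ of $Z$ in
$M$, a map $r\colon N\to Y$ and a metric $g_*$ on~$N$. If $n=3$, take
$N=Y_0$, the inclusion $r$, and $g_*=g_Y$. If $n\ge4$, take a tubular
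neighbourhood $N$ of $Y$ with respect to $g_0$, the nearest point
projection $r$, and
$$
g_*(v,v)=g_Y(dr(v),dr(v))+g_0(Pv,Pv),
$$
where $P$ is the $g_0$-orthogonal projection onto $\ker dr$. Then $g_*$ is
analytic. In both cases $r^*g_Y\le g_*$, the metric $g_*$ induces $g_Y$
on~$Y_0$, and $r$ has an equivariant lift $\tilde r$ which is the identity
on the preimage of~$Y_0$. By Proposition~\ref{Torus}(iii) the function
$U\circ\tilde r$ is locally $1$-Lipschitz for~$g_*$.

Choose an equivariant partition of unity $\{p'_\gamma\}$ on $\tilde M$ and
put $u'=\sum_\gamma|\gamma|\,p'_\gamma$. Let $\chi\colon M\to[0,1]$ be a
smooth function with compact support in $N$ which is equal to $1$ on an
open neighbourhood $N_1$ of~$Z$. Regarding $\chi$ as a function on
$\tilde M$, define
$$
U_1=\chi\cdot(U\circ\tilde r)+(1-\chi)\,u' .
$$
By~\eqref{eBd}, applied to $u$ and to $u'$, the difference
$U\circ\tilde r-u'$ is bounded over the support of~$\chi$, and $du'$ is
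bounded. Hence $U_1$ is $C$-Lipschitz with respect to $g_0$ for
some~$C>0$.

Let $\chi_1\colon M\to[0,1]$ be a smooth function with compact support in
$N_1$ which is equal to $1$ near~$Z$. Put
$$
g_1=\chi\,g_*+(1-\chi_1)\,C^2g_0 .
$$
Then $g_1=g_*$ near $Z$, which completes the proof of~(i). Over $N_1$ we
have $g_1\ge g_*$ and $U_1=U\circ\tilde r$. Outside the support of
$\chi_1$ we have $g_1\ge C^2g_0$. These two open sets cover $M$, so $U_1$
is $1$-Lipschitz with respect to~$g_1$, and hence with respect to any
$g\ge g_1$. Since $U_1(\gamma o)=|\gamma|$, we obtain
$$
d_g(o,\gamma o)\ge U_1(\gamma o)-U_1(o)=|\gamma| .
$$

Conversely, write $\gamma=s_1\cdots s_k$ with $k=|\gamma|$, and let
$y\in\hat D$ be as in Proposition~\ref{Horse}(ii). Go from $o$ to $y$
inside $\hat D$, follow the flow of $\partial_t$ for time $k$ to the point
$\tilde f^ky\in\gamma\hat D$, and go from there to $\gamma o$ inside
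$\gamma\hat D$. This path lies over $Z$, where $g=g_*$. By
Proposition~\ref{Torus}(i) and (ii) it can be chosen of length at most
$k+2\theta$.
\end{proof}

\bigskip
\section{A one-sided analytic approximation}

An ordinary analytic approximation of $g_1$ would change the lengths of
the flow lines and would give an error proportional to~$|\gamma|$. The
following approximation avoids this.

\begin{proposition}\label{An}
Let $Y\subset M$ be a closed analytic submanifold, and let $g$ be a smooth
metric on $M$ which is analytic near~$Y$. Then there is an analytic metric
$g'$ on $M$ such that $g\le g'\le2g$, and $g'=g$ at all points of~$Y$.
\end{proposition}

\begin{proof}
By (A2) there are analytic functions $a_1,\dots,a_m$ on $M$ generating the
ideal sheaf $\mathcal I$ of $Y$, and an analytic symmetric $2$-tensor $T$
on $M$ which agrees with $g$ modulo $\mathcal I^2$ near~$Y$. Put
$\rho=\sum_ia_i^2$. We can write
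$$
g-T=\sum_{i,j}a_ia_jB_{ij}
$$
with smooth symmetric $2$-tensors $B_{ij}$ on~$M$. Indeed, near each point
of $Y$ this is possible by the choice of~$T$, outside $Y$ we can take
$B_{ij}=\delta_{ij}\rho^{-1}(g-T)$, and these local choices can be glued
by a partition of unity.

Let $g_0$ be an analytic metric, and take $\eta>0$ such that
$2\eta\rho\,g_0\le g$. By (A1) there are analytic symmetric $2$-tensors
$B'_{ij}$ with
$$
-\frac\eta m\,g_0\le B'_{ij}-B_{ij}\le\frac\eta m\,g_0 .
$$
Put
$$
g'=T+\sum_{i,j}a_ia_jB'_{ij}+\eta\rho\,g_0 .
$$
Since $\sum_{i,j}|a_ia_j|\le m\rho$, we get
$0\le g'-g\le2\eta\rho\,g_0\le g$. As $\rho$ vanishes on~$Y$, this proves
the proposition.
\end{proof}

\bigskip
\section{Volumes of balls}

Here is the main theorem of the paper.

\begin{theorem}\label{Main}
Let $M$ be a closed connected manifold of dimension $n\ge3$, let
$\tilde M\to M$ be a connected regular covering with nontrivial deck
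group~$\Gamma$, and let $S$ be a finite symmetric generating set
of~$\Gamma$ with growth function~$\beta$. For every $0<\eps<1/2$ there
exist a smooth Riemannian metric on $M$, real analytic if $n\ge4$, a point
$o\in\tilde M$ and a constant $c>0$ such that
\begin{itemize}
\item[(i)] $|\gamma|\le d(o,\gamma o)\le|\gamma|+\eps$ for all
$\gamma\in\Gamma$;
\item[(ii)] for every $x\in B(o,\eps/2)$ and every integer $k\ge0$,
$$
c\,\beta(k)\le\vol B(x,R)\le(1+\eps)\,c\,\beta(k)
\quad\text{whenever}\quad k+\eps\le R\le k+1-\eps;
$$
\item[(iii)] the image of $B(o,\eps/2)$ in $M$ has volume at least
$(1-\eps)\vol M$.
\end{itemize}
\end{theorem}

Part (i) alone does not give (ii), since integration over a fundamental
domain can smooth out the jumps of the number of orbit points. We
therefore concentrate the volume of $M$ near~$x_0$.

\begin{lemma}\label{Bump}
Let $\theta$, $Z$, $o$ and $g_1$ be as in Proposition~\ref{Ext}. For every
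$K>0$ there exist a compact set $E\subset M\setminus Z$ and a smooth
metric $g_2\ge g_1$ such that $g_2=g_1$ outside $E$,
$\vol_{g_2}E\ge K$, and $E$ has a homeomorphic lift $\hat E\subset\tilde M$
lying within $g_2$-distance $3\theta$ of~$o$.
\end{lemma}

\begin{proof}
All balls and geodesics in this proof are taken with respect to~$g_1$.
Choose $0<a\le\theta$ such that $2a$ is less than the injectivity radius
and the sphere of radius $a$ about $x_0$ is not contained in~$Z$. This is
possible by Proposition~\ref{Ext}(i). Let $z_1,\dots,z_m$ be distinct
points of this sphere outside~$Z$. Take $0<b<a$ so small that the closed
balls of radius $b$ about the points $z_i$ are disjoint from each other
and from $Z$, and the $i$-th ball does not meet the radial segments
$[x_0,z_j]$ for $j\ne i$. Let $E$ be the union of these balls.

Choose a smooth function $\phi$ on $M$ such that $1\le\phi\le\theta/b$,
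$\phi=1$ outside $E$, and $\phi=\theta/b$ on the balls of radius $b/2$
about the points~$z_i$. Put $g_2=\phi^2g_1$. Any point of the $i$-th ball
is reached from $x_0$ by following $[x_0,z_i]$ and then a radius of this
ball. The $g_2$-length of this path is at most $a+2\theta\le3\theta$.
Since $E$ is contained in an embedded ball about $x_0$, it has the
required lift. If $b$ is small enough, then each of the $m$ balls has
$g_2$-volume at least $c_n\theta^n$, where $c_n$ is half the volume of a
Euclidean ball of radius~$1/2$. It remains to take
$m\ge K/(c_n\theta^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We may assume that $e\notin S$. Put $\theta=\eps/20$, and let $Z$, $o$ and
$g_1$ be given by Proposition~\ref{Ext}. Let $L$ be an integer not less
than the diameter of $(M,g_1)$. Apply Lemma~\ref{Bump} with
$$
K=\eps^{-1}\,2^{n/2}\,\beta(L+1)\,\vol_{g_1}M .
$$
If $n=3$, put $g=g_2$. If $n\ge4$, then $g_2$ is analytic near $Z$, and we
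let $g$ be the analytic metric obtained from $g_2$ by
Proposition~\ref{An}. In both cases $g_1\le g_2\le g\le2g_2$, and $g=g_1$
at all points of~$Z$. Thus Proposition~\ref{Ext}(ii) gives
\begin{equation}\label{eOrbit}
|\gamma|\le d_g(o,\gamma o)\le|\gamma|+2\theta,
\end{equation}
which proves~(i).

Put $c=\vol_gE\ge K$. Since $g\le2g_1$ outside $E$, we have
\begin{equation}\label{eRest}
\beta(L+1)\,\vol_g(M\setminus E)\le\eps K\le\eps c .
\end{equation}
The set $\hat E$ lies within $g$-distance $3\sqrt2\,\theta<5\theta$
of~$o$, so it is contained in $B(o,\eps/2)$. Together with~\eqref{eRest}
this proves~(iii).

Now let $x\in B(o,\eps/2)$ and $k+\eps\le R\le k+1-\eps$.
By~\eqref{eOrbit}, for $y\in\hat E$ we have
$$
|\gamma|-15\theta\le d_g(x,\gamma y)\le|\gamma|+17\theta .
$$
As $\eps=20\theta$, the ball $B(x,R)$ contains $\gamma\hat E$ if
$|\gamma|\le k$, and does not meet $\gamma\hat E$ otherwise. Hence the
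part of this ball lying over $E$ has volume exactly $c\,\beta(k)$.

To estimate the remaining part, choose a Borel set $\Omega\subset\tilde M$
which projects bijectively onto $M\setminus E$ and lies within
$g_1$-distance $L$ of~$o$. Suppose that $y\in\Omega$ and
$\gamma y\in B(x,R)$. Applying Proposition~\ref{Ext}(ii) to $g_1$ itself
and using $g_1\le g$, we get
$$
|\gamma|\le d_{g_1}(o,\gamma o)\le d_g(o,x)+d_g(x,\gamma y)+d_{g_1}(y,o)
\le k+1+L .
$$
So by~\eqref{eRest} the part of $B(x,R)$ lying over $M\setminus E$ has
volume at most
$$
\beta(k+L+1)\,\vol_g(M\setminus E)
\le\beta(k)\,\beta(L+1)\,\vol_g(M\setminus E)\le\eps\,c\,\beta(k).
$$
This proves~(ii).
\end{proof}

We finish by returning to the Margulis limit.

\begin{corollary}\label{Exp}
Let $M$ be a closed connected manifold of dimension $n\ge3$ whose
fundamental group has exponential growth. Then $M$ has a smooth metric,
real analytic if $n\ge4$, such that for all $x$ in a nonempty open subset
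of the universal covering the function $\vol B(x,R)$ is not asymptotic to
$CR^be^{hR}$ for any $C>0$ and $b,h\in\R$.
\end{corollary}

\begin{proof}
Fix $S$ and put $h=\lim_kk^{-1}\log\beta(k)>0$. Take $\eps$ so small that
$$
\kappa=\frac{e^{h(1-2\eps)}}{1+\eps}>1,
$$
and apply Theorem~\ref{Main} to the universal covering. Let
$x\in B(o,\eps/2)$. By part~(ii) the exponential growth rate of
$\vol B(x,R)$ is~$h$, so no other exponent can occur. Also by~(ii), the
function $v(R)=e^{-hR}\vol B(x,R)$ satisfies
\begin{equation}\label{eOsc}
v(k+\eps)\ge\kappa\,v(k+1-\eps)\quad\text{for all integers }k\ge0 .
\end{equation}
If $v(R)$ were asymptotic to $CR^b$, then the ratio
$v(k+\eps)/v(k+1-\eps)$ would tend to~$1$.
\end{proof}

For hyperbolic groups we can say more. We use two known facts about a word
metric on a nonelementary hyperbolic group. First, $e^{-hk}\beta(k)$ is
bounded away from zero and infinity~\cite{co}. Second, there is an integer
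$N\ge1$ such that $\lim_j|\gamma^j|/j\in N^{-1}\Z$ for all
$\gamma$~\cite{gro,d}.

\begin{corollary}\label{Hyp}
Let $M$ be a closed connected manifold of dimension $n\ge3$ with
nonelementary hyperbolic fundamental group, and let $A>1$. Then $M$ has a
smooth metric, real analytic if $n\ge4$, whose stable lengths
$\lim_jd(o,\gamma^jo)/j$ all lie in a discrete subgroup of~$\R$, and for
which
$$
0<A\liminf_{R\to\infty}e^{-hR}\vol B(x,R)
\le\limsup_{R\to\infty}e^{-hR}\vol B(x,R)<\infty
$$
for all $x$ in a nonempty open subset of the universal covering. Here $h$
is the volume entropy of this metric.
\end{corollary}

\begin{proof}
Replacing $S$ by the ball of radius $m$ multiplies the growth rate $h$ of
the word metric by~$m$. So with $\eps=1/4$ we can arrange that the number
$\kappa$ in the previous proof is at least~$A$. Take the metric given by
Theorem~\ref{Main}. By part~(i) its stable lengths are those of the word
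metric, so they lie in $N^{-1}\Z$. By part~(ii) and the monotonicity of
$\vol B(x,R)$ in~$R$, the function $v(R)$ is bounded away from zero and
infinity for $R\ge1$. The inequality between its lower and upper limits
follows from~\eqref{eOsc}.
\end{proof}

\bigskip

\end{document}
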